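\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label={\bf(\arabic*)}}
\newcommand{\sM}{\mathcal M}
\newcommand{\MdR}{\mathcal M_{\rm dR}}
\newcommand{\sS}{\mathcal S}
\newcommand{\sW}{\mathcal W}
\newcommand{\sB}{\mathcal B}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sV}{\mathcal V}
\newcommand{\sE}{\mathcal E}
\newcommand{\sC}{\mathcal C}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sN}{\mathcal N}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\End}{\mathcal{E}nd\,}
\newcommand{\Hom}{\mathrm{Hom}}
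\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Quot}{\mathrm{Quot}^{r,0}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}

\title{Finiteness of Frobenius descent and the dimension of the Frobenius strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any smooth projective curve of genus $g\ge2$ in characteristic $p$, where $p$ is large with respect to $g$ and $r$. We show that a vector bundle on $X$, semi-stable or not, is the Frobenius pull-back of only finitely many stable bundles of rank $r$ and degree $0$. It follows that every Frobenius stratum has, at each of its points, the same codimension as the corresponding Harder--Narasimhan stratum of the moduli space of connections. When the extreme slopes differ by at most $\frac23(g-2)$, this codimension is given by the Atiyah--Bott formula. We also determine the generic polygon and the dimension of every component of the Frobenius instability locus. In large characteristic, we prove one conjecture of Joshi and Pauly and a corrected form of another.
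\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a connected smooth projective curve of genus $g\ge 2$ over $k$, and let $F:X\to X'$ be the relative Frobenius morphism. Fix $r\ge2$. We write $\sM$ for the moduli space of stable bundles of rank $r$ and degree $0$ on $X'$, and $N=r^2(g-1)+1$ for its dimension. For a convex polygon $P$, the \emph{Frobenius stratum} $\sS_P\subset\sM$ consists of the bundles $E$ such that $F^*E$ has Harder--Narasimhan polygon $P$. The union of the strata with $P\neq0$ is the \emph{Frobenius instability locus} $\sJ\subset\sM$. Joshi and Pauly ask for a description of all the strata \cite[Problem 1.2]{JP20}. We study the following part of their problem.

\begin{problem}
Find the dimensions of the components of the strata $\sS_P$ and of the locus $\sJ$.
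\end{problem}

Answers are known in rank two \cite{JRXY,LP,JP15} and in a few cases such as $(g,r,p)=(2,3,3)$ \cite{Li}. In arbitrary rank, the deepest stratum corresponds to dormant opers, which are finite in number up to twist \cite{JP15}. At the other end, $F^*$ is a dominant rational map between the moduli spaces; see \cite{CS} and the references there. For the strata in between, \cite{JP20} proposes conjectures. One difficulty is that the Quot-schemes used to parameterize these strata are bigger than expected \cite[Section 6]{JP20}.

We study instead the fibers of $E\mapsto F^*E$. \emph{In the five theorems below we assume $p\ge p_0$, where $p_0$ depends only on $r$ and $g$.} The curve $X$ is arbitrary.

\begin{theorem}\label{A}
Let $V$ be any vector bundle of rank $r$ and degree $0$ on $X$. The semi-stable bundles $E$ with $F^*E\simeq V$ lie in finitely many S-equivalence classes.
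\end{theorem}

When $V$ underlies an oper, this is the finiteness of dormant opers. Some hypothesis on $p$ is needed, since infinite families with isomorphic pull-backs exist in characteristic $2$ \cite[Proposition 4.1]{Pa}.

Let $\MdR$ be the moduli space of stable connections $(V,\nabla)$ of rank $r$ and degree $0$ on $X$. It has dimension $2N$. Let $\sW_P\subset\MdR$ be the locus where $V$ has polygon $P$. The definition of $\sW_P$ involves neither Frobenius nor $p$-curvature.

\begin{theorem}\label{B}
For every polygon $P$ and every $E\in\sS_P$, the codimension of $\sS_P$ in $\sM$ at $E$ equals the codimension of $\sW_P$ in $\MdR$ at $(F^*E,\nabla^{can})$.
\end{theorem}

If $P$ has slopes $\mu_1>\dots>\mu_m$ with multiplicities $r_1,\dots,r_m$, we put
\[
w(P)=\mu_1-\mu_m,\qquad c(P)=\sum_{i<j}r_ir_j(\mu_i-\mu_j+g-1).
\]
We call $w(P)$ the \emph{width} of $P$, and write $w(V)$ for the width of the polygon of $V$. The number $c(P)$ is the codimension of the Shatz stratum $\sB_P$ in the stack of all bundles \cite{Sh,AB}.

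\begin{theorem}\label{C}
Let $g\ge3$, put $w_0=\frac23(g-2)$, and suppose that $w(P)\le w_0$.
\begin{enumerate}
\item The stratum $\sS_P$ is a local complete intersection of pure codimension $c(P)$. Under $F^*$ each of its components has dense image in $\sB_P$.
\item A bundle $E\in\sM$ with $w(F^*E)\le w_0$ lies in the closure of $\sS_P$ if and only if $F^*E$ has a flag of subsheaves whose ranks and degrees are the vertices of $P$.
\item If $\lceil\mu_1\rceil-\lfloor\mu_m\rfloor\le w_0$, then $\sS_P$ is non-empty. Hence a general bundle with polygon $P$ is the Frobenius pull-back of a stable bundle.
\end{enumerate}
\end{theorem}

This applies to any given polygon once the genus is large enough. Some bound on the width is necessary, because for $r\ge3$ the oper polygon has $c(P)>N$.

For $1\le q\le r-1$ let $P_q$ be the polygon whose only interior vertex is $(r-q,1)$. We call these polygons \emph{minimal}, and put
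\[
c_q=c(P_q)=q(r-q)(g-1)+r .
\]
The last two theorems hold for all $g\ge2$.

\begin{theorem}\label{D}
On every irreducible component of $\sJ$, the generic polygon is a minimal polygon $P_q$, and the component has codimension $c_q$. The values $q=1$ and $q=r-1$ always occur, and all values occur if $g\ge5$.
\end{theorem}

\begin{theorem}\label{E}
Let $L$ be a line bundle of degree $-1$ on $X$, and let $\Quot(F_*L)$ be the scheme of subsheaves of $F_*L$ of rank $r$ and degree $0$. Let $\sC$ be an irreducible component containing a stable bundle. For general $E\in\sC$, the adjoint map $F^*E\to L$ is surjective and its kernel is stable.
\end{theorem}

Dormant opers descend to stable bundles, so Theorem \ref{E} proves \cite[Conjecture 8.1]{JP20} for $p\ge p_0$. Theorem \ref{D} is a corrected form of \cite[Conjecture 8.3]{JP20}; see Remark \ref{correction}. We do not obtain an explicit value of $p_0$. For wide polygons we also leave open which components of $\sW_P$ contain a dormant connection, and whether $\dim\sW_P$ has a closed formula.

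Let us explain the proof of Theorem \ref{A}. A positive-dimensional fiber gives a complete curve of bundles $E$ on which the determinant of cohomology has non-zero degree. This degree is a sum of local terms, one at each point where $F^*E$ jumps. The local terms make sense for any family of connections. They vanish in characteristic $0$, and their vanishing is a constructible condition. The link between connections and the determinant bundle goes back to Faltings \cite{Fa}. Over $\mathbb C$, Hu \cite[Section 3]{Hu} proves a vanishing of the same kind by means of Quillen metrics, and uses it to show that Simpson's leaves are closed. Our Lemma \ref{zero} is an algebraic counterpart of his result.

The explicit formulas then require bounds for families of bundles with non-scalar endomorphisms. We obtain them by counting pairs of a bundle and a nilpotent endomorphism, as is done for the ``very good'' property of \cite{BD} in \cite{So}; see also \cite{Sc}.

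\section{Preliminaries on families of bundles}

In this section the ground field is algebraically closed of any characteristic. We write $K$ for the canonical bundle of $X$ and $\Bun$ for the stack of vector bundles on $X$.

\subsection*{Connections}
A connection is (semi-)stable if the usual slope inequality holds for its invariant subbundles. For a semi-stable connection $(V,\nabla)$, consecutive slopes of $V$ differ by at most $2g-2$ (see \cite{JP15}). Hence
\begin{equation}\label{bound}
w(V)\le b:=(r-1)(2g-2).
\end{equation}
The moduli space $\MdR$ exists by \cite[Theorem 1.1]{La}. If $r$ is invertible in the field, it is smooth of dimension $2N$: the obstructions are dual to the trace-free horizontal endomorphisms, and these vanish. By Cartier descent, $(F^*E,\nabla^{can})$ is (semi-)stable exactly when $E$ is.

\subsection*{Flags}
The type $\tau$ of a flag $0=V_0\subset\dots\subset V_m=V$ is the list of ranks and degrees $(r_i,d_i)$ of the quotients $V_i/V_{i-1}$. The stack $\Bun_\tau$ of flags of subbundles of type $\tau$ is smooth, and
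\begin{equation}\label{flagdim}
\dim\Bun_\tau=-\chi(\fp)=r^2(g-1)-\sum_{i<j}\bigl(r_ir_j(g-1)+r_jd_i-r_id_j\bigr),
\end{equation}
where $\fp\subset\End V$ is the subbundle preserving the flag. This number decreases when some $\deg V_i$, $0<i<m$, increases.

Laumon's stack $\overline{\Bun}_\tau$ of flags of subsheaves is proper over $\Bun$. It is smooth and irreducible, being open in an iterated vector bundle stack over a product of stacks of coherent sheaves. For $\tau=P$ it contains $\sB_P$ as an open substack. So the closure $\overline{\sB}_P\subset\Bun$ consists of the bundles with a flag of subsheaves of type $P$. Since $\Bun$ is smooth, in characteristic $p$ we obtain:
\begin{equation}\label{lower}
\text{every component of }\{E\in\sM: F^*E\in\overline{\sB}_P\}\text{ has dimension at least }N-c(P).
\end{equation}

\subsection*{Number of moduli}
Let $\Sigma\subset\Bun$ be a bounded constructible set, and let $\Sigma_e$ be the part where $h^0(\End V)=e$. The \emph{number of moduli} of $\Sigma$ is
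\[
\nu(\Sigma)=\max_e\,(\dim\Sigma_e+e),
\]
where dimensions are those of stacks. The theorem on fiber dimensions gives the following rules.
\begin{enumerate}[label={\bf(\alph*)}]
\item If $\Sigma$ is the set of members of a family with base $T$, and each member occurs on a subset of $T$ of dimension $n$, then $\dim T=\nu(\Sigma)+n$.
\item The direct sums of members of $\Sigma'$ and $\Sigma''$ have at most $\nu(\Sigma')+\nu(\Sigma'')$ moduli.
\item Suppose that the members of $\Sigma$ are indecomposable and not simple. Then $\nu(\Sigma)-1$ is the dimension of the stack of pairs $(V,h)$, where $V\in\Sigma$ and $h\ne0$ is a nilpotent endomorphism. One may restrict to general $h$.
\end{enumerate}
In (c) we use that the nilpotent endomorphisms of an indecomposable bundle form a hyperplane in $H^0(\End V)$.

\subsection*{Passage to large characteristic}
Let $H$ be a scheme of finite type over $\mathbb Z$ carrying a family of smooth curves of genus $g$ in which every such curve occurs. Consider a bounded constructible set of bundles on the fibers of this family. Its number of moduli is a constructible function on $H$. A constructible subset of $H$ without points of characteristic $0$ lies over finitely many primes. Therefore a bound for this function which holds for all curves in characteristic $0$ holds for all curves in large characteristic. We apply this to finitely many sets, determined by $r$ and $g$, and enlarge $p_0$ accordingly.

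\section{Finiteness of Frobenius descent}

For a family $\sV$ of bundles on $X$ with base $T$, put $\lambda(\sV)=\det R\pi_*\End\sV$, where $\pi:X\times T\to T$ is the projection. If $T$ is a smooth projective curve, Grothendieck--Riemann--Roch gives
\begin{equation}\label{grr}
\deg\lambda(\sV)=\mathrm{ch}_2(\End\sV).
\end{equation}

\begin{defn}
A \emph{flat degeneration} of a bundle $V$ of rank $r$ and degree $0$ consists of
\begin{enumerate}
\item a smooth connected curve $B$ with a point $0$;
\item a bundle $\sV$ on $X\times B$ which has a connection along $X$ and whose members have width at most $b$;
\item an isomorphism $\varphi$ from the constant family $V$ to $\sV$ over $B\setminus\{0\}$.
\end{enumerate}
The isomorphism $\varphi$ and a basis of $\lambda(V)$ give a rational section of $\lambda(\sV)$. Its order at $0$ is the \emph{order} of the degeneration.
\end{defn}

The connection has to be regular along $X\times\{0\}$, but it need not be constant under $\varphi$.

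\begin{lemma}\label{zero}
In characteristic $0$, every flat degeneration has order $0$.
\end{lemma}

\begin{proof}
Let $C$ be the smooth completion of $B$. Use $\varphi$ to glue $\sV$ to the constant family over $C\setminus\{0\}$. We get a bundle on $X\times C$, again denoted by $\sV$, and the order equals $\deg\lambda(\sV)$.

Write the Atiyah class of $\End\sV$ as $a_X+a_C$, according to the splitting of $\Omega^1_{X\times C}$. The class $\mathrm{ch}_2(\End\sV)\in H^2(X\times C,\Omega^2)$ is, up to sign, the trace of $a_X\cup a_C$. Now $a_X$ vanishes on $X\times B$, because of the connection. The class $a_C$ vanishes on $X\times(C\setminus\{0\})$, where the family is constant. These two open sets cover $X\times C$. So the two classes lift to cohomology with disjoint supports, and their product is zero. We conclude by \eqref{grr}.
\end{proof}

In characteristic $p$ this argument gives only a congruence modulo $p$, which Frobenius pull-backs satisfy anyway. The next step recovers the equality.

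\begin{proposition}\label{spread}
In characteristic $p\ge p_0(r,g)$, every flat degeneration has order $0$.
\end{proposition}

\begin{proof}
The connections $(V,\nabla)$ on the curves of the family over $H$, with $V$ of rank $r$, degree $0$ and width at most $b$, form an algebraic stack of finite type over $H$. Let $T$ be a smooth atlas of finite type. Let $\mathbb L\to T\times_HT$ be the total space of the line bundle with fibers $\Hom(\lambda(V_t),\lambda(V_{t'}))$. The isomorphisms of bundles $\varphi:V_t\to V_{t'}$ form a scheme $I$ of finite type over $T\times_HT$. The map $\varphi\mapsto\lambda(\varphi)$ has constructible image $Z\subset\mathbb L$. We view $I$, $\mathbb L$ and $Z$ over $T$ by the first projection.

Let $t$ be a geometric point of $T$. We claim that $V_t$ has a flat degeneration of positive order if and only if the closure of $Z_t$ in $\mathbb L_t$ meets the zero section. Indeed, a degeneration lifts to the atlas after an \'etale base change near $0$. If its order is positive, it gives a map $B\to\mathbb L_t$ sending $B\setminus\{0\}$ into $Z_t$ and $0$ into the zero section. Conversely, through a point of the zero section in the closure of $Z_t$ there is an irreducible curve lying generically in $Z_t$. Its generic point lifts to $I_t$ after a finite extension. Normalizing in this extension and shrinking, we obtain a degeneration of positive order.

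The union of the fiberwise closures of a constructible set is constructible, by \cite[9.5.3]{EGA} and noetherian induction. So the points $t$ with the above property form a constructible subset of $T$. By Lemma \ref{zero} it has no point of characteristic $0$, hence it lies over finitely many primes. Negative orders are excluded in the same way, using $\mathbb L^{-1}$ and $\lambda(\varphi)^{-1}$. Finally, a bundle which has a flat degeneration admits a connection and has width at most $b$, so it is one of the $V_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The condition $F^*E\simeq V$ is constructible. If the theorem fails, there is therefore a family $\sE$ of semi-stable bundles over a smooth curve $C^0$, all with pull-back $V$, whose map to the moduli space is not constant. After shrinking $C^0$ and taking a finite cover, we may suppose that $(F\times\mathrm{id})^*\sE$ is isomorphic to the constant family $V$. By Langton's theorem \cite{Lan}, $\sE$ extends to a family of semi-stable bundles over the smooth completion $C$ of $C^0$.

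The bundle $\sV=(F\times\mathrm{id})^*\sE$ has a canonical connection along $X$, and its members satisfy \eqref{bound}. So near each point of $C$ it is a flat degeneration of $V$. By Proposition \ref{spread}, the resulting rational section of $\lambda(\sV)$ has neither zeros nor poles. As $F\times\mathrm{id}$ has degree $p$, formula \eqref{grr} gives
\[
0=\deg\lambda(\sV)=p\deg\lambda(\sE).
\]
The determinant of the members of $\sE$ is constant, because $F^*$ is an isogeny on Jacobians. On the moduli space of semi-stable bundles with fixed determinant, the theta bundle is ample, and $-\deg\lambda(\sE)$ is a positive multiple of its degree on $C$. Hence $\deg\lambda(\sE)<0$, a contradiction.
\end{proof}

By rule (a), Theorem \ref{A} implies that for every bounded constructible set $\Sigma$
\begin{equation}\label{upper}
\dim\{E\in\sM:F^*E\in\Sigma\}\le\nu(\Sigma).
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
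Let $\iota:\sM\to\MdR$ be the morphism $E\mapsto(F^*E,\nabla^{can})$, so that $\sS_P=\iota^{-1}(\sW_P)$. Let $n$ be the dimension of $\sW_P$ at $\iota(E)$. We must show that $\dim_E\sS_P=n-N$. Since $\MdR$ is smooth of dimension $2N$, we have $\dim_E\sS_P\ge n-N$.

Choose an open neighborhood $U$ of $\iota(E)$ in $\sW_P$ of dimension $n$, and let $\Sigma$ be the set of its underlying bundles. For $V\in\Sigma$, the stable connections on $V$ form an open subset of an affine space under $H^0(\End V\otimes K)$. The group $\mathrm{Aut}(V)$ acts on it with stabilizers $\mathbb G_m$. So they give an irreducible subset of $\MdR$ of dimension
\begin{equation}\label{leaf}
h^0(\End V\otimes K)-h^0(\End V)+1=N .
\end{equation}
This subset lies in $\sW_P$ and meets $U$ in a dense open set. Rule (a) gives $\nu(\Sigma)=n-N$. By \eqref{upper} we get $\dim\iota^{-1}(U)\le n-N$.
\end{proof}

\section{The strata of small width}

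In this section $g\ge3$ and $w_0=\frac23(g-2)$. We first need some linear algebra.

\begin{lemma}\label{linear}
Let $\fp\subset\mathfrak{gl}_r$ be the algebra of endomorphisms preserving a flag, and let $h\in\mathfrak{gl}_r$ be non-zero and nilpotent. Then
\[
\dim(h\fp+\fp h)<2\dim[h,\fp].
\]
\end{lemma}

\begin{proof}
Choose a basis adapted both to the given flag and to the flag of kernels of the powers of $h$. Order it so that $h$ is strictly upper triangular. The space $\fp$ is spanned by matrix units, so it is the direct sum of its columns. Left multiplication by $h$ preserves each column of $\mathfrak{gl}_r$, while right multiplication sends each column into the later ones. So $x\mapsto hx-xh$ is block triangular on $\fp$, with the same diagonal blocks as the block diagonal map $x\mapsto hx$. Hence $\dim[h,\fp]\ge\dim h\fp$. By transposition $\dim[h,\fp]\ge\dim\fp h$. The lemma follows, since $0\ne h\in h\fp\cap\fp h$.
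\end{proof}

\begin{proposition}\label{good}
Suppose that the characteristic is $0$. Let $\tau$ be a type of any rank and degree. Let $\Sigma_\tau$ be the set of bundles of width at most $w_0$ which have a flag of subbundles of type $\tau$. Then $\nu(\Sigma_\tau)\le\dim\Bun_\tau+1$, and the members which are not simple have fewer than $\dim\Bun_\tau+1$ moduli.
\end{proposition}

\begin{proof}
The bound is clear for the simple members. We treat the others by induction on the rank.

\emph{Decomposable members.} Let $V=V'\oplus V''$. Both summands have width at most $w_0$. Put $V_i'=V_i\cap V'$, and let $V_i''$ be the saturation of the image of $V_i$ in $V''$. Only finitely many types $\tau',\tau''$ arise for these flags. The subbundle $V_i'\oplus V_i''$ has the same rank as $V_i$ and at least the same degree. The stabilizer of the flag $V'_\bullet\oplus V''_\bullet$ is $\fp'\oplus\fp''\oplus\mathfrak x$, where $\mathfrak x\neq0$ is its off-diagonal part. Since $\mu_{\max}(\End V)=w(V)\le w_0$, we have $-\chi(\mathfrak x)\ge g-1-w_0>1$. So \eqref{flagdim} gives
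\[
\dim\Bun_\tau+1>(\dim\Bun_{\tau'}+1)+(\dim\Bun_{\tau''}+1).
\]
We conclude by induction and rule (b).

\emph{Indecomposable members.} Consider the stack of triples $(V,V_\bullet,h)$, where $w(V)\le w_0$, the flag has type $\tau$, and $h\ne0$ is a nilpotent endomorphism of $V$, not required to preserve the flag. By rule (c), it suffices to show that this stack has dimension less than $\dim\Bun_\tau$.

Take a general point of a component, with its reduced structure, and put $\fg=\End V$. First-order deformations of the triple are classified by $\mathbb H^1$ of the complex $\mathrm{ad}\,h:\fp\to\fg$. Let $\mathfrak z$ and $\mathfrak i$ be the kernel and image of this map. Let $\ft\supset\mathfrak i$ be the saturation of $h\fp+\fp h$ in $\fg$.

Let $\Gamma\subset\mathrm{GL}_r$ be the parabolic subgroup corresponding to the flag. The group $\Gamma\times\Gamma$ has finitely many orbits on $\mathfrak{gl}_r$ under left and right multiplication. Let $T$ be a smooth chart of our component. On a dense open subset of $X\times T$ where the bundle and its flag are trivialized, $h$ takes its values in a single orbit. The tangent space to this orbit is $h\fp+\fp h$. So tangent vectors to $T$ at a general point map to zero in $H^0(\fg/\ft)$, that is, their classes lie in $\mathbb H^1(\fp\to\ft)$. The dimension of the component is therefore at most
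\[
h^1(\mathfrak z)+h^0(\ft/\mathfrak i)-h^0(\mathfrak z)=\dim\Bun_\tau+\chi(\mathfrak i)+h^0(\ft/\mathfrak i).
\]

Using the Harder--Narasimhan filtration of $\ft/\mathfrak i$, define $\mathfrak i\subset\ft_1\subset\ft_2\subset\ft$ as follows: $\ft_1/\mathfrak i$ consists of the torsion and the slopes $>2g-2$, and $\ft_2/\ft_1$ of the slopes in $[0,2g-2]$. Put $n_j=\rk\ft_j$. By Lemma \ref{linear}, $n_2<2n_1$. We have $H^1(\ft_1/\mathfrak i)=0$ and $H^0(\ft/\ft_2)=0$. Clifford's theorem \cite[Theorem 2.1]{BGN} says that $h^0\le\rk+\frac12\deg$ for semi-stable bundles of slope in $[0,2g-2]$. Since $\deg\ft_j\le w_0n_j$, we obtain
\begin{align*}
\chi(\mathfrak i)+h^0(\ft/\mathfrak i)
&\le\chi(\ft_1)+n_2-n_1+\tfrac12(\deg\ft_2-\deg\ft_1)\\
&=\tfrac12(\deg\ft_1+\deg\ft_2)+n_2-gn_1\\
&<n_1\bigl(\tfrac32w_0+2-g\bigr)=0.\qedhere
\end{align*}
\end{proof}

For non-emptiness we need one bundle to deform. We find it by Schubert calculus on the Quot-scheme, in the manner of the classical theory of ramification of linear series.

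\begin{lemma}\label{start}
Let $d_1,\dots,d_r$ be integers with sum $0$. Suppose that $d_1+\dots+d_i>0$ and $n_i:=2g-2-d_i+d_{i+1}\ge0$ for $1\le i<r$. For $p\ge p_0$ there is a bundle $E\in\sM$ such that $F^*E$ has a full flag of subbundles with $\deg V_i/V_{i-1}=d_i$.
\end{lemma}

\begin{proof}
Let $L$ be a line bundle of degree $d_r$, and put $e=d_r+(r-1)(g-1)$. Then $\sum in_i=re$, so $0\le e<(r-1)(g-1)$. Fix $x_0\in X$. For large $p$ we have the following facts from \cite[Theorem 4.6, Theorem 5.3, Proposition 2.5]{JP20}. The scheme $\Quot(F_*(L(-ex_0)))$ is finite and non-empty. A component $\sC$ of $\Quot(F_*L)$ meeting it has dimension $re$. The points of $\sC$ are subbundles of $F_*L$.

For $x\in X$ and $E\in\sC$, the fiber $E_{F(x)}$ is thus an $r$-dimensional subspace of $L/L(-px)$. Let $a_0(x)<\dots<a_{r-1}(x)<p$ be its orders of vanishing. The duals of these fibers form a globally generated bundle $G_x$ on $\sC$. Its Schur classes of weight $re$ have non-negative degrees, which do not depend on $x$.

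The first $e$ Taylor coefficients at $x_0$ are sections of $G_{x_0}$ with finite, non-empty common zero locus. So the Schur class $s_{(e^r)}=c_r(G_x)^e$ has positive degree. This class occurs in the Schur expansion of $\prod_ic_i(G_x)^{n_i}$, because the conjugate partition $(r^e)$ dominates every partition of $re$ with parts at most $r$. Hence this product has positive degree.

The class $c_i(G_x)$ is the pull-back of the class of the Schubert variety $a_{r-i}(x)>r-i$. Choose distinct points of $X$, with $n_i$ of them labeled $i$. It follows that some $E\in\sC$ satisfies $a_j(x)>j$ for $j\ge r-i$ at every point $x$ labeled $i$.

Let $V_{r-j-1}$ be the kernel of the natural map from $F^*E$ to the bundle of $j$-jets of $L$. Local sections with orders $a_0<\dots<a_j<p$ have a Wronskian of order exactly $\sum_{l\le j}(a_l-l)$, since the Vandermonde determinant of the $a_l$ is non-zero modulo $p$. Therefore
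\[
V_{r-j}/V_{r-j-1}\simeq L\otimes K^j(-D_j),\qquad D_j=\sum_x(a_j(x)-j)\,x .
\]
We have $\deg D_j\ge\sum_{i\ge r-j}n_i$. Both sides have sum $re$ over $0\le j<r$, the left side because $\deg F^*E=0$. So equality holds for each $j$, and $V_{r-j}/V_{r-j-1}$ has degree $d_{r-j}$.

Finally, let $E'\subset E$ be a subbundle of rank $j$, with $0<j<r$. Its Wronskian is non-zero, so $F^*E'$ injects into $F^*E/V_{r-j}$, which has rank $j$ and negative degree. Thus $E$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\Sigma$ be the set of bundles in $\overline{\sB}_P$ of width at most $w_0$ which either are not simple or do not lie in $\sB_P$. Its simple members have fewer than $\dim\sB_P+1=N-c(P)$ moduli. By saturation, every member of $\Sigma$ has a flag of subbundles of a type $\tau$ with $\dim\Bun_\tau\le\dim\sB_P$. So Proposition \ref{good} gives $\nu(\Sigma)<N-c(P)$ in characteristic $0$, and hence for $p\ge p_0$.

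Let $Y$ be a component of the set of $E\in\sM$ with $F^*E\in\overline{\sB}_P$ and $w(F^*E)\le w_0$. The second condition is open, so $\dim Y\ge N-c(P)$ by \eqref{lower}. By \eqref{upper}, for general $E\in Y$ the bundle $F^*E$ is not in $\Sigma$. Thus it is simple and has polygon $P$. This proves (2).

The simple members of $\sB_P$ have at most $N-c(P)$ moduli, and those in a proper closed subset have fewer. By \eqref{upper} again, $\dim Y=N-c(P)$ and the image of $Y\cap\sS_P$ is dense in $\sB_P$. As $\sB_P$ is smooth of codimension $c(P)$, its inverse image $\sS_P$ is locally defined by $c(P)$ equations. This proves (1).

For (3) we may suppose $P\neq0$, since the case $P=0$ follows from the dominance of $F^*$ \cite{CS}. View $P$ as a concave function on $[0,r]$, and put $d_i=\lceil P(i)\rceil-\lceil P(i-1)\rceil$. These integers lie in $[\lfloor\mu_m\rfloor,\lceil\mu_1\rceil]$ and satisfy the hypotheses of Lemma \ref{start}. For the resulting $E$, the slopes of $F^*E$ lie in the same interval, so $w(F^*E)\le w_0$. The full flag contains a flag of type $P$. By (2), $E$ lies in the closure of $\sS_P$, which is therefore non-empty.
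\end{proof}

\section{The components of the Frobenius instability locus}

We return to $g\ge2$. The bundles to be counted may now be of any width. We use the following known estimate (compare \cite{Sc,So}), and include its proof.

\begin{lemma}\label{nilp}
Suppose that the characteristic is $0$. Fix a nilpotent orbit in $\mathfrak{gl}_r$ of dimension $o$. The stack of pairs $(V,h)$ with $h$ generically in this orbit has dimension at most $(r^2-o)(g-1)$.
\end{lemma}

\begin{proof}
The weight filtration of $h$ at the generic point of $X$ extends to a flag of subbundles of $V$. It induces a filtration $\fg_{\ge i}$ of $\End V$, with quotients $\fg_i$, and $h$ is a section of $\fg_{\ge2}$. The deformation complex of the flag together with this section is $\mathrm{ad}\,h:\fg_{\ge0}\to\fg_{\ge2}$. This map is generically surjective, so $\mathbb H^2=0$. Hence the dimension is at most
\[
-\chi(\fg_0)-\chi(\fg_1)=(r^2-o)(g-1)-\deg\fg_1 .
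\]
The map $\mathrm{ad}\,h:\fg_1^*\simeq\fg_{-1}\to\fg_1$ is generically bijective, so $\deg\fg_1\ge0$.
\end{proof}

With rules (b) and (c), the lemma shows that a bounded constructible set of bundles of rank $r$ has at most $r^2(g-1)+1$ moduli.

Put $\sZ_q=\overline{\sB}_{P_q}$. This is the set of bundles of rank $r$ and degree $0$ having a subsheaf of rank $r-q$ and positive degree. If $V$ is not semi-stable, let $c(V)$ be the least $c_q$ such that $V\in\sZ_q$.

\begin{proposition}\label{unstable}
Suppose that the characteristic is $0$. Let $\Sigma$ be a bounded constructible set of bundles of rank $r$ which admit a connection, are not semi-stable, and have $c(V)=c$. Then $\nu(\Sigma)\le N-c$. The inequality is strict if no member of $\Sigma$ has minimal polygon.
\end{proposition}

\begin{proof}
We may cut $\Sigma$ into finitely many constructible pieces, so we assume that the discrete invariants below are constant. It suffices to prove the inequalities with $c$ replaced by any $c_q$ such that $\Sigma\subset\sZ_q$. The statement is invariant under duality. We argue by induction on $r$, and write $\nu=\nu(\Sigma)$.

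\emph{Simple bundles.} If their polygon $P$ has an interior vertex $(r-q,d)$, then $N-\nu\ge c(P)\ge c_q$. The last inequality is strict unless $P=P_q$.

\emph{Decomposable bundles.} Write $V=V'\oplus V''$, of ranks $r'$ and $r''$, with $V'$ not semi-stable. Both summands admit connections, so they have degree $0$. Let $s<r'$ be the rank of a subsheaf of $V'$ of positive degree which realizes $c(V')$. Then $V\in\sZ_{r-s}$. Induction and rule (b) give
\[
\nu\le(r'^2+r''^2)(g-1)+2-s(r'-s)(g-1)-r'.
\]
Since $2r'-s\ge3$, we get $N-c_{r-s}-\nu\ge(2r'-s)r''(g-1)-r''-1>0$.

From now on $V$ is indecomposable and not simple. Let $h$ be a general nilpotent endomorphism, $I$ its image, $\rho=\rk I$, and $o$ the dimension of its generic orbit. The centralizer has dimension $\sum_i(\rk\ker h^i-\rk\ker h^{i-1})^2$. This gives $o\ge2\rho(r-\rho)$ and $o\ge\rho r$. By Lemma \ref{nilp} and rule (c),
\begin{equation}\label{crude}
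N-\nu\ge o(g-1).
\end{equation}

\emph{Case 1: $I$ is a semi-stable subbundle of degree $0$.} The powers of $h|_I$ have constant rank, so $h$ has the same Jordan type at all points of $X$. The bundle $V$ has a filtration with quotients
\[
\ker(h|_I),\qquad U=\ker h/\ker(h|_I),\qquad I,
\]
of ranks $l$, $u$ and $\rho$, where $1\le l\le\rho$. The first and last are semi-stable of degree $0$. So $U$ has degree $0$ and has a subsheaf of positive degree, of some rank $s$ with $0<s<u$. In particular $V\in\sZ_q$ for $r-q=s+l$.

Pairs $(V,h)$ of constant Jordan type are principal bundles under the centralizer of a nilpotent matrix. This group surjects onto $\mathrm{GL}_u$, so the map $(V,h)\mapsto U$ is smooth. The condition on $U$ therefore improves \eqref{crude} to
\[
N-\nu\ge\bigl(2\rho(u+l)+s(u-s)\bigr)(g-1)+u .
\]
Subtracting $c_q=(s+l)(u-s+\rho)(g-1)+u+l+\rho$, we find
\[
N-c_q-\nu\ge\rho(u+l)(g-1)-2\rho>0 .
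\]

Outside Case 1, either $I$ has a quotient of negative degree, or its saturation has a subsheaf of positive degree. So $V\in\sZ_j\cup\sZ_{r-j}$ for some $j\le\rho$.

\emph{Case 2: Case 1 fails and $\rho\ge2$.} The two bounds on $o$ give $o\ge2j(r-j)$ and $o\ge2r$. Hence $o(g-1)\ge(j(r-j)+r)(g-1)\ge c_j$. So \eqref{crude} gives the required inequality. It is strict unless $g=2$, $r=4$, $j=\rho=2$ and $h^2=0$.

In this remaining situation we may assume $V\notin\sZ_1\cup\sZ_3$, since $c_1=7<o=8$. Put $S=\ker h$ and $d=\deg S$. We have $V/S\simeq I\subset S$, so $d\ge0$. If $d=0$, then $I=S$ is semi-stable and we are in Case 1. If $d=1$, then $S$ and $I$ are stable, so the polygon is minimal. Let $d\ge2$. A pair $(V,h)$ amounts to an injection $I\to S$ and an extension of $I$ by $S$, so these pairs form an irreducible stack. At its general point, $I$ and $S$ are stable, $\mu(S)\ge\mu(I\otimes K)$, and $\det S\not\simeq\det(I\otimes K)$. Then $\Ext^1(I,S)=\Hom(S,I\otimes K)^*=0$. So the indecomposable bundles lie in a proper closed substack, and \eqref{crude} is strict.

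\emph{Case 3: Case 1 fails and $\rho=1$.} The nilpotent endomorphisms form a vector space of maps of rank at most $1$. So the non-zero ones have a common kernel or a common saturated image. By duality we may assume that they have a common kernel $S$. Put $L=V/S$. The nilpotent endomorphisms are then exactly the elements of $\Hom(L,S)$.

Let $\epsilon\in\Ext^1(L,S)$ be the class of $V$; it is non-zero. A pair of automorphisms of $S$ and $L$ fixing $\epsilon$ lifts to $V$, hence is a scalar. So $\nu-1$ is at most the dimension of the stack of the triples $(S,L,\epsilon)$ that occur. The stack of pairs $(S,L)$ has dimension $\delta=((r-1)^2+1)(g-1)$, and
\[
N-c_1=\delta+(r-1)(g-1)-r+1 .
\]
We use the following standard fact. For a fixed bundle $A$, the bundles $A'$ of given rank at least $\rk A$ and given degree, together with an injection $A\to A'$, form an irreducible stack (if non-empty) of dimension $\chi(A,A')-\chi(A',A')$. One sees this by viewing $A'$ as an extension of a coherent sheaf by $A$.

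Suppose that $\deg L<0$, so that $V\in\sZ_1$. By Serre duality, we may count non-zero maps $\theta:S\to L\otimes K$ in place of the classes $\epsilon$. By the fact above, applied to the transpose of $\theta$, the triples $(S,L,\theta)$ form an irreducible stack of dimension $\delta+(r-1)(g-1)+r\deg L$. Hence $\nu\le N-c_1$, with strict inequality if $\deg L<-1$. If $\deg L=-1$, this stack contains a triple with $S$ stable. Indeed, take a non-split extension of a degree-one subsheaf of $L\otimes K$ by a stable bundle of rank $r-2$ and degree $0$, or the subsheaf itself if $r=2$. So the inequality is strict for the bundles with $S$ not stable. The others have polygon $P_1$.

Suppose that $\deg L\ge0$. As Case 1 fails, the saturation of $I$ has positive degree, and $V\in\sZ_{r-1}$. If all $h$ have the same saturated image, duality brings us back to the previous paragraph. Otherwise two general maps $L\to S$ define an injection $L^{\oplus2}\to S$. Put $n=\dim\Hom(L,S)\ge2$ and $\chi=\chi(L,S)\le-(r-1)(g-1)$. By the same fact, the pairs $(S,L)$ that occur have dimension at most $\delta+2\chi-2n$. Since $\dim\Ext^1(L,S)=n-\chi$, we get
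\[
\nu\le\delta+\chi-n+1<N-c_1=N-c_{r-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
For $p\ge p_0$, Proposition \ref{unstable} holds for bundles of degree $0$ and width at most $b$. Let $Y$ be a component of $\sJ$. Choose $q$ such that, for general $E\in Y$, we have $F^*E\in\sZ_q$ and $c(F^*E)=c_q$. The inverse image of $\sZ_q$ lies between $Y$ and $\sJ$, so $Y$ is one of its components. By \eqref{lower}, $\dim Y\ge N-c_q$. By \eqref{upper} and Proposition \ref{unstable}, equality holds and the generic polygon is minimal. The only minimal polygon occurring in $\sZ_q$ is $P_q$.

The inverse image of $\sZ_1$ contains the descents of dormant opers, so it is non-empty. Its components have dimension at least $N-c_1$, which is the largest possible. They are therefore components of $\sJ$, with $q=1$. Duality gives $q=r-1$. If $g\ge5$, then $w_0\ge2$, and Theorem \ref{C}(3) shows that every $\sS_{P_q}$ is non-empty. These strata are open in $\sJ$, so every $q$ occurs.
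\end{proof}

\begin{remark}\label{correction}
In \cite{JP20}, the locus $\sJ_q$ is the closure of the set of bundles $E\subset F_*Q$ with $Q$ stable of rank $q$ and degree $-1$. Conjecture 8.3 there predicts that its generic polygon is $P_q$. A line bundle $L$ of degree $-1$ embeds in such a $Q$: take a non-split extension of a stable bundle of degree $0$ by $L$. So $\sJ_1\subset\sJ_q$. By Theorems \ref{D} and \ref{E}, for $q>1$ the locus $\sJ_q$ then has components with generic polygon $P_1$. This is why we state Theorem \ref{D} for the components of $\sJ$.
\end{remark}

\section{The general point of $\Quot(F_*L)$}

To deduce Theorem \ref{E}, we must rule out components along which a bundle has too many maps to line bundles. The next lemma adapts a classical argument on commutators of rank one (compare \cite{Gu}).

\begin{lemma}\label{rankone}
Let $(V,\nabla)$ be an irreducible connection and let $h\in H^0(\End V)$. If $\nabla h:V\to V\otimes K$ has rank at most $1$, then $\nabla h=0$.
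\end{lemma}

\begin{proof}
After subtracting a scalar, we may assume that $\det h=0$. We work over the function field, where $\nabla(hv)=h(\nabla v)+(\nabla h)(v)$. If $\nabla h$ vanishes on $\ker h$, then $\ker h$ is invariant. Otherwise some $v\in\ker h$ has $0\ne(\nabla h)(v)=-h(\nabla v)$. The image of $\nabla h$ then lies in $\operatorname{im}h\otimes K$, so $\operatorname{im}h$ is invariant. In both cases irreducibility forces $h=0$.
\end{proof}

Let $\sY\to\MdR$ be the proper morphism whose fiber at $(V,\nabla)$ is the scheme of subsheaves of $V^*$ of rank $1$ and degree $1$. Its points are the non-zero maps $f:V\to L$ to line bundles of degree $-1$, up to scalars.

\begin{proposition}\label{lines}
In characteristic $0$, the points of $\sY$ at which $V$ does not have polygon $P_1$ form a set of dimension less than $2N-c_1$.
\end{proposition}

\begin{proof}
The triples $(V,L,f)$ form a smooth stack of dimension $r^2(g-1)-c_1$, and $\sY$ is locally its fiber product with $\MdR$ over $\Bun$. Let $y\in\sY$ lie over $x=(V,\nabla)$. Consider the images in $H^1(\End V)$ of the tangent spaces of the two factors. For $\MdR$, the annihilator of the image in $H^0(\End V\otimes K)$ is $\nabla H^0(\End V)$. For the triples it is
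\[
\sN_y=\Hom(V^*/L^{-1},L^{-1}\otimes K),
\]
whose elements, viewed as maps $V\to V\otimes K$, factor through $f$. Stable connections are irreducible in characteristic $0$, so by Lemma \ref{rankone} the two annihilators meet only in $0$. Hence $\sY$ is smooth of dimension $2N-c_1$. Moreover, the natural map $\kappa:H^0(\End V\otimes K)\to T_x^*\MdR$ identifies $\sN_y$ with the annihilator of the image of $T_y\sY$.

Let $\sY_0$ be a component of $\sY$, and let $W$ be its image in $\MdR$. Choose a smooth point $x$ of $W$ and a non-zero conormal vector $\xi$ to $W$ at $x$. For each $y$ in the fiber $\sY_{0,x}$ there is a unique $\phi_y\in\sN_y$ with $\kappa(\phi_y)=\xi$. The set
\[
\{(y,[\phi]):\phi\in\sN_y\}\subset\sY_{0,x}\times\mathbb P\bigl(\kappa^{-1}\langle\xi\rangle\bigr)
\]
is closed. Its image in the projective space is complete and avoids the hyperplane $\mathbb P(\ker\kappa)$, so it is finite. A non-zero map $\phi$ factors through only finitely many $(L,f)$: it determines $\ker f$, and it bounds the divisor of zeros of $f$. So $\sY_{0,x}$ is finite, and $\dim W=2N-c_1$.

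By \eqref{leaf}, the bundles underlying any dense open subset of $W$ have at least $N-c_1$ moduli. They lie in $\sZ_1$, so by Proposition \ref{unstable} their generic polygon is $P_1$. This holds for every component $\sY_0$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Let $\Sigma_n$ be the set of bundles $V$ of rank $r$ and degree $0$ which admit a stable connection, do not have polygon $P_1$, and whose pairs $(L,f)$ form a scheme of dimension $n\ge0$. By Proposition \ref{lines} and \eqref{leaf},
\[
\nu(\Sigma_n)+n<N-c_1
\]
in characteristic $0$, and hence for $p\ge p_0$. By \eqref{upper}, the triples $(E,L,f:F^*E\to L)$ with $E\in\sM\setminus\sS_{P_1}$ form a set of dimension less than $N-c_1$.

The Jacobian of $X'$ acts on this set by twisting, and it acts transitively on the line bundles $L$. So the triples with a given $L$ have dimension less than
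\[
N-c_1-g=r\bigl((r-1)(g-1)-1\bigr).
\]
Every component of $\Quot(F_*L)$ has at least this dimension \cite[Proposition 2.5]{JP20}. As stability is open, a general $E\in\sC$ is stable, and therefore lies in $\sS_{P_1}$.

Let $S\subset F^*E$ be its maximal destabilizing subbundle, which is stable of rank $r-1$ and degree $1$. The map $F^*E\to L$ vanishes on $S$. It induces a non-zero map between the line bundles $F^*E/S$ and $L$, both of degree $-1$. This map is an isomorphism, so $F^*E\to L$ is surjective with kernel $S$.
\end{proof}

\end{document}
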